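\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{ex}{Example}

\title{The linear preservers of non-singular matrices:\\ a short self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Over an arbitrary field $\K$, de Seguins Pazzis has classified the linear endomorphisms of $\Mat_n(\K)$,
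bijective or not, which map $\GL_n(\K)$ into itself. We give a short proof of this classification from elementary linear algebra.
It consists of one induction on $n$, which yields Dieudonn\'e's theorem on singular subspaces,
followed by an evaluation at rank one matrices.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field, with no restriction on its characteristic or its cardinality.
We write $\Mat_{m,n}(\K)$ for the space of $m \times n$ matrices over $\K$, abbreviate $\Mat_{n,n}(\K)$ to $\Mat_n(\K)$,
and write $\GL_n(\K)$ for the group of its non-singular elements.
The vectors of $\K^n$ are regarded as columns, $(e_1,\dots,e_n)$ is the canonical basis, and $M^t$ is the transpose of $M$.
All subspaces, in particular lines and hyperplanes, are linear.

For $P$ and $Q$ in $\GL_n(\K)$, the bijections $M \mapsto PMQ$ and $M \mapsto PM^tQ$ preserve non-singularity.
They go back to the work of Frobenius \cite{Frobenius} on the determinant, and Dieudonn\'e \cite{Dieudonne}
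showed that there are no other bijective linear preservers. Non-bijective ones come from the following objects.

\begin{Def}
A subspace of $\Mat_n(\K)$ is \textbf{full non-singular} if it has dimension $n$ and all its non-zero elements are non-singular.
\end{Def}

\begin{ex}\label{extension}
A field extension of $\K$ of degree $n$, acting on itself by multiplication, gives a full non-singular subspace $V$ of $\Mat_n(\K)$.
If $\alpha : \K^n \to V$ is an isomorphism and $X \in \K^n \setminus \{0\}$, then $M \mapsto \alpha(MX)$ has rank $n$ and preserves non-singularity.
\end{ex}

\noindent The complete list was found by de Seguins Pazzis \cite{dSP}:

\begin{theo}[Main theorem]\label{main}
Let $n \geq 2$, and let $f : \Mat_n(\K) \to \Mat_n(\K)$ be a linear map with $f(\GL_n(\K)) \subset \GL_n(\K)$.
One of the following holds:
\begin{enumerate}[(i)]
\item $f$ is the bijection $M \mapsto PMQ$ or $M \mapsto PM^tQ$, for some $P$ and $Q$ in $\GL_n(\K)$;
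\item $f$ is the map $M \mapsto \alpha(MX)$ or $M \mapsto \alpha(M^tX)$, for some $X \in \K^n \setminus \{0\}$ and some
isomorphism $\alpha$ from $\K^n$ onto a full non-singular subspace of $\Mat_n(\K)$.
\end{enumerate}
In particular, $\im f$ is a full non-singular subspace whenever $f$ is not bijective.
\end{theo}

\noindent The proof in \cite{dSP} takes the following result for granted.

\begin{theo}[Dieudonn\'e \cite{Dieudonne}]\label{dieudonne}
If a subspace of $\Mat_n(\K)$ has codimension at most $n$ and is disjoint from $\GL_n(\K)$, then it equals
$\{M \mid MX=0\}$ or $\{M \mid M^tX=0\}$ for some $X \in \K^n \setminus \{0\}$.
\end{theo}

In \cite{dSP}, theorem \ref{dieudonne} is applied to the kernels of the maps $M \mapsto f(M)x$.
An argument on affine hyperplanes shows that these kernels are all of the same kind.
A succession of changes of bases then normalizes the first $p$ columns of $f(M)$, for a certain integer $p$,
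and a last argument excludes $1<p<n$.
Related preserver theorems in \cite{RodmanSemrl,Semrl} also rest on results like theorem \ref{dieudonne}
(we rely here on the account given in \cite{dSPFlanders}).
For other proofs and extensions of theorem \ref{dieudonne}, see \cite{Flanders,Meshulam,dSPFlanders,dSPSchur},
and \cite{Wigderson} for the bound on the dimension.

Our purpose is to prove theorem \ref{main} briefly and without quoting any of these results.
From \cite{Dieudonne,dSP} we keep the idea of studying $M \mapsto f(M)x$.
The three subsequent stages of \cite{dSP} are replaced with two uses of a single identity, \eqref{cancel} below,
and $f$ undergoes no normalization apart from a possible transposition.

A short proof of theorem \ref{dieudonne} is obtained on the way. Its outline is that of
de Seguins Pazzis' proofs of more general statements in \cite{dSPFlanders,dSPSchur}: the division into two cases,
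the invariant hyperplanes in the first case and the descent to size $n-1$ in the second one are all found there.
The saving is that we only look at the $n$ columns, and conclude by choosing a basis one vector at a time.
This dispenses with affine subspaces, with the study of all the rank one matrices of the subspace, and with duality.
Finally, lemma \ref{proportional} is a variant of the usual argument on spaces of rank one tensors,
and the last part of our proof is akin to the study of preservers of decomposable tensors by Westwick \cite{Westwick}.

\vskip 2mm
\noindent We proceed in two steps:
\begin{itemize}
\item in section \ref{consequence}, which is not used afterwards, we explain why theorem \ref{dieudonne} has to appear in some form;
\item in section \ref{proofsection}, we give the complete proof of theorem \ref{main}.
\end{itemize}

\section{A consequence of the main theorem}\label{consequence}

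Suppose that $n \geq 2$ and that $\Mat_n(\K)$ has a full non-singular subspace $V$.
By example \ref{extension}, this is so whenever $\K$ is finite or $\K=\Q$.
A subspace $S$ as in theorem \ref{dieudonne} is then the kernel of a linear map $f : \Mat_n(\K) \to V$,
which preserves non-singularity and is not bijective. By theorem \ref{main}, $S$ equals $\{M \mid MX=0\}$ or $\{M \mid M^tX=0\}$
for some $X \neq 0$.
Any proof of the main theorem therefore proves Dieudonn\'e's theorem over these fields, and this is where we start.

\section{Proof of the main theorem}\label{proofsection}

\subsection{Linear maps that vanish at no non-singular matrix}

The next proposition is theorem \ref{dieudonne}, stated for a linear map instead of its kernel.

\begin{prop}\label{vector}
Let $n \geq 1$ and $m \leq n$, and let $T : \Mat_n(\K) \to \K^m$ be a linear map that vanishes at no non-singular matrix.
Then $m=n$, and $T$ is the map $M \mapsto AMu$ or $M \mapsto AM^tu$, for some $A \in \GL_n(\K)$ and $u \in \K^n \setminus \{0\}$.
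\end{prop}

\begin{proof}
It is enough to obtain one of the two formulas with some $A \in \Mat_{m,n}(\K)$ and $u \in \K^n$.
Indeed, $T(I_n) \neq 0$ then gives $u \neq 0$. Thus $Mu$ and $M^tu$ range over all the non-zero vectors as $M$ ranges over $\GL_n(\K)$,
so $A$ is injective and $m=n$.

We use induction on $n$. The case $n=1$ is obvious, so let $n \geq 2$.
In terms of the columns $c_1,\dots,c_n$ of $M$, write
$$T(M)=B_1c_1+\cdots+B_nc_n, \qquad \text{with } B_j \in \Mat_{m,n}(\K).$$
By assumption, this sum is non-zero for every basis $(c_1,\dots,c_n)$ of $\K^n$, a condition that is symmetric in $B_1,\dots,B_n$.
Hence, for every basis $(c_1,\dots,c_{n-1})$ of a hyperplane $H$ of $\K^n$ and every $c \in \K^n$,
\begin{equation}\label{hyperplane}
B_1c_1+\cdots+B_{n-1}c_{n-1}=B_nc \quad \Longrightarrow \quad c \in H.
\end{equation}

\vskip 2mm
\noindent \textbf{Case 1: some $B_j$ is injective}, say $B_n$. \\
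Then $B_n$ is square and non-singular. Set $D_j:=B_n^{-1}B_j$.
By \eqref{hyperplane}, every basis of a hyperplane $H$ satisfies
$$D_1c_1+\cdots+D_{n-1}c_{n-1} \in H.$$
It follows that $D_jv \in H$ for all $j<n$ and $v \in H \setminus \{0\}$.
For $n=2$, take $c_1=v$. For $n \geq 3$, take a basis of $H$ in which $c_k=v$ for some $k \neq j$, replace $c_j$ with $c_j+v$,
and subtract the two sums.
Since every line is an intersection of hyperplanes, $D_j$ stabilizes every line, and so $D_j=\lambda_j I_n$ for some $\lambda_j \in \K$.
Therefore $T(M)=B_nMu$, where $u:=(\lambda_1,\dots,\lambda_{n-1},1)^t$.

\vskip 2mm
\noindent \textbf{Case 2: no $B_j$ is injective.} \\
Set $U_j:=\Ker B_j$ and choose a hyperplane $H$ that does not contain $U_n$.
Every vector of $\im B_n$ can then be written $B_nc$ with $c \notin H$. By \eqref{hyperplane}, the linear map
$$H^{n-1} \longrightarrow \K^m/\im B_n, \qquad (c_1,\dots,c_{n-1}) \longmapsto \sum_{j<n} B_jc_j+\im B_n$$
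vanishes at no basis of $H$. Identifying $H^{n-1}$ with $\Mat_{n-1}(\K)$, we see by induction that its target space cannot have
dimension less than $n-1$. Hence $\rk B_n \leq 1$. By symmetry, $\dim U_j \geq n-1$ for all $j$.

Suppose that there is a vector $c_1 \in U_1 \setminus U_n$. For $j=2,\dots,n$ in turn, choose
$$c_j \in U_j \setminus \Vect(c_1,\dots,c_{j-1}).$$
This is possible: if the span contained $U_j$, then the dimensions would force $j=n$ and the span to equal $U_n$, whereas $c_1 \notin U_n$.
We obtain a basis of $\K^n$ with $\sum_j B_jc_j=0$, a contradiction.

Thus $U_1 \subset U_n$, and by symmetry all the $U_j$ are equal.
Write this common kernel as $\{c \mid u^tc=0\}$, with $u \in \K^n$. Then $B_j=a_ju^t$ for some $a_j \in \K^m$, and
$T(M)=\sum_j (u^tc_j)\,a_j=AM^tu$, where $A$ has columns $a_1,\dots,a_n$.
\end{proof}

\subsection{Evaluation at rank one matrices}

Now let $n \geq 2$ and let $f$ be as in theorem \ref{main}. For every $x \in \K^n \setminus \{0\}$,
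proposition \ref{vector} applies to $M \mapsto f(M)x$. We can therefore fix $A_x \in \GL_n(\K)$ and $u_x \in \K^n \setminus \{0\}$ such that:
\begin{itemize}
\item either $f(M)x=A_xMu_x$ for all $M$, and we say that $x$ has \textbf{column type};
\item or $f(M)x=A_xM^tu_x$ for all $M$, and we say that $x$ has \textbf{row type}.
\end{itemize}
For $x$ and $z$ in $\K^n$, let $R(x,z)$ be the matrix of the endomorphism $v \mapsto f(vz^t)\,x$ of $\K^n$.
It depends linearly on $x$, and
$$R(x,z)=\begin{cases}
(z^tu_x)\,A_x & \text{if $x$ has column type,} \\
(A_xz)\,u_x^t & \text{if $x$ has row type.}
\end{cases}$$
For $z \neq 0$, its rank is $0$ or $n$ in the first case, and $1$ in the second one.
Moreover, for all $y \in \K^n$,
\begin{equation}\label{cancel}
R(x+y,z)=R(y,z) \quad \text{if $x$ has column type and $z^tu_x=0$.}
\end{equation}

\begin{lemma}\label{sametype}
All the non-zero vectors have the same type.
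\end{lemma}

\begin{proof}
Suppose that $x$ has column type and $y$ has row type. Choose $z \neq 0$ with $z^tu_x=0$.
By \eqref{cancel}, $R(x+y,z)$ has rank $1$, so $x+y$ is non-zero and does not have column type.
Replacing $f$ with $M \mapsto f(M^t)$ exchanges the two types, so the same argument shows that $x+y$ does not have row type either.
This is a contradiction.
\end{proof}

The statement of theorem \ref{main} is unaffected when $f$ is replaced with $M \mapsto f(M^t)$.
We may thus assume from now on that every non-zero vector has column type.

\begin{lemma}\label{proportional}
If $u_x$ and $u_y$ are linearly independent, then $A_x$ and $A_y$ are proportional.
\end{lemma}

\begin{proof}
Choose $z$ with $z^tu_x=0$ and $z^tu_y=1$. By \eqref{cancel}, $R(x+y,z)=A_y$.
Hence $x+y \neq 0$, and $A_y$ is a scalar multiple of $A_{x+y}$. By symmetry, so is $A_x$.
\end{proof}

\subsection{Conclusion}

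Write $A_j$ and $u_j$ for $A_{e_j}$ and $u_{e_j}$. Column by column, we have
$$f(M)=\begin{bmatrix}
A_1Mu_1 & \cdots & A_nMu_n
\end{bmatrix} \quad \text{for all } M \in \Mat_n(\K).$$
\begin{itemize}
\item Suppose that two of the vectors $u_j$, say $u_k$ and $u_l$, are linearly independent.
Every $u_j$ is independent of at least one of them, so lemma \ref{proportional} shows that all the $A_j$ are proportional to $P:=A_k$.
Write $A_j=\lambda_jP$. Then $f(M)=PMQ$, where $Q$ has columns $\lambda_1u_1,\dots,\lambda_nu_n$.
As $PQ=f(I_n)$ is non-singular, so is $Q$, and (i) holds.

\item Otherwise, $u_j=\lambda_jX$ for all $j$, with $X:=u_1$ and $\lambda_j \in \K$. Then $f(M)=\alpha(MX)$, where
$$\alpha(v):=\begin{bmatrix}
\lambda_1A_1v & \cdots & \lambda_nA_nv
\end{bmatrix}.$$
Every $v \neq 0$ equals $MX$ for some $M \in \GL_n(\K)$, and so $\alpha(v)=f(M)$ is non-singular.
Hence $\alpha$ is injective, $\im f=\im \alpha$ is a full non-singular subspace, and (ii) holds.
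\end{itemize}
Theorem \ref{main} is proved. \qed

\end{document}
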